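# A DIRECT PROOF THAT MASS-STATIONARITY CHARACTERIZES PALM MEASURES

Claude

*Autonomous unpublished manuscript*

Last and Thorisson proved that a $\sigma$-finite measure is the Palm measure of a stationary random measure on a locally compact Abelian group if and only if it is mass-stationary. We give a short, self-contained proof. After one change of variables, mass-stationarity in a window says that a fixed measure is a Campbell measure on that window. The stationary measure is then obtained by letting the window grow. Neither Mecke's characterization of Palm measures nor any disintegration theorem or transport formula is needed. We also give short proofs of the invariance and existence theorems of the same authors for balancing transport-kernels.

**1. Introduction.** Let $\xi$ be a random measure on a locally compact Abelian group $G$. Place a window $C$ uniformly at random around the origin, and move the origin to a location sampled from the mass of $\xi$ in the window. *Mass-stationarity* requires that, for every $C$, this does not change the joint law of the configuration and of the position of the origin in the window. The notion is due to Last and Thorisson [9], and extends the *point-stationarity* of Thorisson [15].

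The purpose of this paper is to give a direct proof of Theorem 6.3 in [9], which says that the mass-stationary measures are exactly the Palm measures. This is done in Section 3, in the full generality of [9]. Section 4, on which Section 3 does not depend, treats the other two main results of [9]. Section 5 collects some by-products. We first describe the arguments and their relation to earlier work.

MASS-STATIONARITY (SECTIONS 3 AND 5). In [9], Palm measures are shown to be mass-stationary by means of a transport theorem, which rests on an exchange formula and on Kallenberg's invariant disintegration [5]. For the converse, mass-stationarity is converted into Mecke's integral equation. This involves several selections of null sets, complements of windows, monotone class arguments and truncations. The stationary measure is then supplied by Mecke's characterization theorem [13]. Last [8] extended the result to non-Abelian groups, and the survey [10] again names Mecke's theorem as an ingredient of the proof. The later papers [11, 12] quote the result from [9].

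We look at the configuration from the window instead of from the origin. Seen from there, the configuration does not move, and only the marked location is resampled. Mass-stationarity thus says that, given the configuration, the marked location is distributed proportionally to $\xi$. Dividing by $\xi(C)$ gives one measure for each window. These measures are consistent, and their limit is the stationary measure.

The tools are classical. The change of variables is the *skew factorization* of Palm theory; see [1, 5, 6]. The measure attached to a window is given by Mecke's inversion formula [13] with weight $\mathbf 1_C/\xi(C)$. On $\mathbb R^d$, a related change of origin and of measure appears in Section 4 of [11], where it is justified by the theorem that we prove here. The consistency step resembles the one for Gibbs specifications. What we believe to be new is the observation that these tools alone prove the theorem.

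INVARIANCE AND EXISTENCE (SECTION 4). Theorem 4.1 of [9] characterizes balancing transport-kernels in terms of Palm measures. We note that the computation used there for one implication proves both. Theorem 5.1 of [9], on the existence of such kernels, was derived from Thorisson's group-coupling theorem [14]. Haji-Mirsadeghi and Khezeli [2] gave a constructive proof on $\mathbb R^d$ by generalizing the stable marriage of Hoffman, Holroyd and Peres [3]; see also [7]. We use a recursion that needs no preferences or rejections. Its last step, where a mass-transport argument excludes leftover mass, follows [2, 3].

**2. Preliminaries on stationary random measures.** The framework is that of [9]. The group $G$ is Abelian, locally compact, second countable and Hausdorff. It has Borel $\sigma$-field $\mathcal G$ and Haar measure $\lambda$, and we write $ds$ for $\lambda(ds)$. An arbitrary measurable space $(\Omega,\mathcal F)$ carries a *flow* $\theta_s:\Omega\to\Omega$, $s\in G$. This means that $(\omega,s)\mapsto\theta_s\omega$ is measurable, $\theta_0$ is the identity and $\theta_s\circ\theta_t=\theta_{s+t}$. A measure on $\Omega$ is *stationary* if every $\theta_s$ preserves it. Integration with respect to any measure $\mathbb P$ on $\Omega$ is written $\mathbb E_{\mathbb P}$. Test functions are measurable with values in $[0,\infty]$.

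An *invariant random measure* is a kernel $\xi$ from $\Omega$ to $G$, finite on compact sets, with $\xi(\theta_s\omega,B-s)=\xi(\omega,B)$. Equivalently,

$$\int h(t)\,\xi(\theta_s\omega,dt)=\int h(t-s)\,\xi(\omega,dt).\tag{2.1}$$

In particular, the event $\{\xi(G)=0\}$ is invariant under the flow. Fix $B\in\mathcal G$ with $0<\lambda(B)<\infty$. The *Palm measure* of $\xi$ with respect to a $\sigma$-finite stationary measure $\mathbb P$ is

$$\mathbb P_\xi(A):=\lambda(B)^{-1}\,\mathbb E_{\mathbb P}\int_B\mathbf 1_A(\theta_s)\,\xi(ds),\qquad A\in\mathcal F.\tag{2.2}$$

With arbitrary measures $\mathbb P$ and $\mathbb Q$ on $\Omega$ we associate the *Campbell measure* $\mathbb P\otimes\xi$ and a measure $M_{\mathbb Q}$, both on $\Omega\times G$:

$$\int f\,d(\mathbb P\otimes\xi):=\mathbb E_{\mathbb P}\int f(\theta_0,s)\,\xi(ds),\qquad \int f\,dM_{\mathbb Q}:=\mathbb E_{\mathbb Q}\int f(\theta_{-s},s)\,ds.$$

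Thus $M_{\mathbb Q}$ is the image of $\mathbb Q\otimes\lambda$ under the bimeasurable bijection $(\omega,s)\mapsto(\theta_{-s}\omega,s)$. It is therefore $\sigma$-finite if $\mathbb Q$ is. By invariance of $\lambda$, it is preserved by each *joint shift* $(\omega,s)\mapsto(\theta_t\omega,s-t)$. It also determines $\mathbb Q$, because

$$\lambda(B)\,\mathbb Q(A)=\int\mathbf 1_A(\theta_s\omega)\mathbf 1_B(s)\,M_{\mathbb Q}(d(\omega,s)).\tag{2.3}$$

The next lemma is the classical refined Campbell theorem [13]. We include its proof.

LEMMA 2.1. *Let $\mathbb P$ be $\sigma$-finite and stationary. Then $\mathbb Q=\mathbb P_\xi$ iff $M_{\mathbb Q}=\mathbb P\otimes\xi$.*

PROOF. If $M_{\mathbb Q}=\mathbb P\otimes\xi$, compare (2.3) with (2.2). If $\mathbb Q=\mathbb P_\xi$, then Fubini's theorem, followed by stationarity and (2.1), gives

$$\begin{aligned}\lambda(B)\int f\,dM_{\mathbb Q}&=\int\mathbb E_{\mathbb P}\int\mathbf 1_B(s)f(\theta_{-t},s+t)\,\xi(ds)\,dt\\&=\int\mathbb E_{\mathbb P}\int\mathbf 1_B(s-t)f(\theta_0,s)\,\xi(ds)\,dt=\lambda(B)\int f\,d(\mathbb P\otimes\xi).\qquad\square\end{aligned}$$

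A *window* is a relatively compact set $C\in\mathcal G$ with $\lambda(C)>0$ and $\lambda(\partial C)=0$. We fix windows $C_1\subset C_2\subset\cdots$ with union $G$. For instance, take open balls about $0$ in a compatible metric whose closed balls are compact, avoiding the countably many radii whose spheres have positive measure.

**3. Mass-stationarity.** Let $\xi$ be an invariant random measure and $\mathbb Q$ a $\sigma$-finite measure on $\Omega$. For relatively compact $C\in\mathcal G$ and $t\in G$, put

$$T_C(t,\cdot):=\frac{\xi(\cdot\cap(C+t))}{\xi(C+t)}\qquad\text{if }\xi(C+t)>0.$$

If $\xi(C+t)=0$, then $T_C(t,\cdot)$ is a fixed probability measure.

DEFINITION 3.1. The measure $\mathbb Q$ is *mass-stationary for $\xi$* if $\mathbb Q(\xi(G)=0)=0$ and, for all windows $C$ and all test functions $g$ on $\Omega\times G$,

$$\mathbb E_{\mathbb Q}\int_C\int g(\theta_s,s+r)\,T_C(-r,ds)\,dr=\mathbb E_{\mathbb Q}\int_C g(\theta_0,r)\,dr.\tag{3.1}$$

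This is Definition 6.1 of [9], multiplied by $\lambda(C)$ and written for functions instead of sets.

THEOREM 3.2. *The measure $\mathbb Q$ is mass-stationary for $\xi$ iff $\mathbb Q=\mathbb P_\xi$ for some $\sigma$-finite stationary measure $\mathbb P$.*

PROOF. Write $M:=M_{\mathbb Q}$. For a window $C$, let $\Omega_C:=\{\xi(C)>0\}$ and define a measure on $\Omega$ by

$$\mathbb P^C(A):=\int_{(A\cap\Omega_C)\times C}\xi(\omega,C)^{-1}\,M(d(\omega,r)),\qquad A\in\mathcal F.$$

Integrating the function $\mathbf 1_A(\omega)\mathbf 1_C(r)/\xi(\omega,C)$, where $A\subset\Omega_C$, shows that for every measure $\mathbb P$ on $\Omega$,

$$\mathbb P\otimes\xi=M\ \text{ on }\Omega_C\times C\quad\Longrightarrow\quad\mathbb P=\mathbb P^C\ \text{ on }\Omega_C.\tag{3.2}$$

*Change of variables.* Every test function $g$ has the form $g(\omega,r)=f(\theta_{-r}\omega,r)$ for a test function $f$. The right-hand side of (3.1) is then $\int_{\Omega\times C}f\,dM$. On the left-hand side, put $\omega':=\theta_{-r}\omega$. The key point is that

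$$g(\theta_s\omega,s+r)=f(\omega',s+r),$$

where the first argument does not depend on $s$. By (2.1), we have $\xi(\omega,C-r)=\xi(\omega',C)$, and for $\omega'\in\Omega_C$ the inner integral in (3.1) equals

$$\xi(\omega',C)^{-1}\int_C f(\omega',s)\,\xi(\omega',ds).$$

Under $\mathbb Q\otimes\lambda$, the pair $(\omega',r)$ has law $M$. Hence the pairs with $\omega'\in\Omega_C$ contribute $\int_{\Omega_C\times C}f\,d(\mathbb P^C\otimes\xi)$ to the left-hand side. The remaining pairs contribute to neither side if

(a) $M((\Omega\setminus\Omega_C)\times C)=0$, or

(b) $f$ vanishes outside $\Omega_C\times G$.

In either case, (3.1) is the equation

$$\int_{\Omega_C\times C}f\,d(\mathbb P^C\otimes\xi)=\int_{\Omega_C\times C}f\,dM.\tag{3.3}$$

*Palm measures are mass-stationary.* Let $\mathbb Q=\mathbb P_\xi$. Then $\mathbb Q(\xi(G)=0)=0$ by (2.2), and $M=\mathbb P\otimes\xi$ by Lemma 2.1. So (a) holds, and (3.2) gives $\mathbb P^C=\mathbb P$ on $\Omega_C$. This proves (3.3), and hence (3.1).

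*Mass-stationary measures are Palm measures.* Let $\mathbb Q$ be mass-stationary, and write $\Omega_n:=\Omega_{C_n}$ and $\mathbb P^n:=\mathbb P^{C_n}$. By case (b),

$$\mathbb P^n\otimes\xi=M\qquad\text{on }\Omega_n\times C_n.$$

For $m\le n$, this holds in particular on $\Omega_m\times C_m$, so (3.2) shows that $\mathbb P^m$ is the restriction of $\mathbb P^n$ to $\Omega_m$. Therefore the measures $\mathbb P^n$ increase to a measure $\mathbb P$ which equals $\mathbb P^n$ on $\Omega_n$ and is concentrated on $\bigcup_n\Omega_n=\{\xi(G)>0\}$. The sets $\Omega_n\times C_n$ increase to $\{\xi(G)>0\}\times G$, and this set carries both $\mathbb P\otimes\xi$ and $M$. Thus

$$\mathbb P\otimes\xi=M.\tag{3.4}$$

By Lemma 2.1, it remains to check that $\mathbb P$ is $\sigma$-finite and stationary.

Since $M$ is $\sigma$-finite, there is an $M$-integrable function $h>0$. By (3.4), the function $\int h(\theta_0,s)\,\xi(ds)$ is $\mathbb P$-integrable. It is positive on $\{\xi(G)>0\}$, so $\mathbb P$ is $\sigma$-finite.

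Finally, let $t\in G$ and $\mathbb P':=\mathbb P(\theta_t\in\cdot)$. By (2.1), $\mathbb P'\otimes\xi$ is the image of $\mathbb P\otimes\xi=M$ under a joint shift, so it equals $M$. Now (3.2) gives $\mathbb P'=\mathbb P^n=\mathbb P$ on each $\Omega_n$. Both measures vanish on $\{\xi(G)=0\}$, and so $\mathbb P'=\mathbb P$. $\square$

**4. Invariance and existence of balancing transport-kernels.** Fix a $\sigma$-finite stationary measure $\mathbb P$ and invariant random measures $\xi$ and $\eta$. An *invariant weighted transport-kernel* is a kernel $T$ from $\Omega\times G$ to $G$, finite on compact sets, such that

$$T(\theta_t\omega,s-t,D-t)=T(\omega,s,D),\qquad s,t\in G,\ \omega\in\Omega,\ D\in\mathcal G.$$

The word "weighted" is dropped if $T$ is Markovian. We call $T$ *$\mathbb P$-a.e. $(\xi,\eta)$-balancing* if $\xi T:=\int T(s,\cdot)\,\xi(ds)$ equals $\eta$, $\mathbb P$-a.e. The next two results are Theorems 4.1 and 5.1 of [9].

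THEOREM 4.1. *An invariant weighted transport-kernel $T$ is $\mathbb P$-a.e. $(\xi,\eta)$-balancing iff, for all test functions $f$ on $\Omega$,*

$$\mathbb E_{\mathbb P_\xi}\int f(\theta_t)\,T(0,dt)=\mathbb E_{\mathbb P_\eta}[f].\tag{4.1}$$

PROOF. Write the left-hand side of (4.1) as $\mathbb E_{\mathbb Q}[f]$, which defines a measure $\mathbb Q$. Lemma 2.1, invariance of $T$ and the substitution $r=s+t$ give

$$\begin{aligned}\mathbb E_{\mathbb P}\iint g(\theta_0,t)\,T(s,dt)\,\xi(ds)&=\mathbb E_{\mathbb P_\xi}\iint g(\theta_{-s},s+t)\,T(0,dt)\,ds\\&=\mathbb E_{\mathbb P_\xi}\iint g(\theta_{t-r},r)\,dr\,T(0,dt)=\int g\,dM_{\mathbb Q}.\end{aligned}$$

So $\mathbb P\otimes\xi T=M_{\mathbb Q}$, while $\mathbb P\otimes\eta=M_{\mathbb P_\eta}$. By (2.3), equation (4.1) is therefore equivalent to $\mathbb P\otimes\xi T=\mathbb P\otimes\eta$. Since $\mathbb P$ is $\sigma$-finite, this says that $\xi T(D)=\eta(D)$ $\mathbb P$-a.e. for each $D\in\mathcal G$. To obtain a single null set, let $D$ range over a countable, intersection-stable generator of $\mathcal G$ that consists of relatively compact sets and contains the $C_n$. $\square$

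Let $\mathcal I$ be the $\sigma$-field of flow-invariant events, and let $B$ be as in (2.2). Condition (4.2) below expresses that $\xi(B)$ and $\eta(B)$ have the same conditional expectation given $\mathcal I$.

THEOREM 4.2. *Assume that the intensities $\mathbb P_\xi(\Omega)$ and $\mathbb P_\eta(\Omega)$ are positive and finite. A $\mathbb P$-a.e. $(\xi,\eta)$-balancing invariant transport-kernel exists iff*

$$\mathbb E_{\mathbb P}[\mathbf 1_A\,\xi(B)]=\mathbb E_{\mathbb P}[\mathbf 1_A\,\eta(B)],\qquad A\in\mathcal I.\tag{4.2}$$

PROOF. For necessity, take $f=\mathbf 1_A$ in (4.1). Conversely, assume (4.2). Let $K_1,K_2,\ldots$ list each of the windows $C_m$ infinitely often, and put

$$k_n(s,t):=\frac{\mathbf 1\{t-s\in K_n\}}{1+\eta(s+K_n)+\xi(t-K_n)}.$$

Then $\int k_n(s,t)\,\eta(dt)\le1$, $\int k_n(s,t)\,\xi(ds)\le1$ and $\sum_nk_n(s,t)=\infty$ for all $s,t$. Starting from $p_1=q_1\equiv1$, define

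$$\begin{gathered}\kappa_n(s,t):=p_n(s)k_n(s,t)q_n(t),\\ p_{n+1}(s):=p_n(s)-\int\kappa_n(s,t)\,\eta(dt),\qquad q_{n+1}(t):=q_n(t)-\int\kappa_n(s,t)\,\xi(ds).\end{gathered}$$

These functions are jointly measurable, and unchanged when $\omega$ and the locations are shifted together. By induction, $p_n$ and $q_n$ take values in $[0,1]$ and decrease. Call their limits $p$ and $q$. The function $\kappa:=\sum_n\kappa_n$ satisfies

$$\int\kappa(s,t)\,\eta(dt)=1-p(s),\qquad\int\kappa(s,t)\,\xi(ds)=1-q(t).\tag{4.3}$$

Consider the leftover measures $\xi'(ds):=p(s)\xi(ds)$ and $\eta'(dt):=q(t)\eta(dt)$. Since $\kappa_n(s,t)\ge p(s)k_n(s,t)q(t)$, we have $\kappa(s,t)=\infty$ whenever $p(s)q(t)>0$. By (4.3), this forces $\xi'=0$ on the invariant event $A_0:=\{\eta'(G)>0\}$. Off $A_0$ we have $\eta'=0$.

The invariant weighted transport-kernel $T(s,dt):=\kappa(s,t)\eta(dt)$ has total mass $1-p(s)$ and satisfies $\xi T=\eta-\eta'$. For $A\in\mathcal I$, Theorem 4.1 with $f=\mathbf 1_A$ and (2.2) give

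$$\mathbb E_{\mathbb P}[\mathbf 1_A(\xi-\xi')(B)]=\mathbb E_{\mathbb P}[\mathbf 1_A(\eta-\eta')(B)].$$

Subtracting this from (4.2), whose terms are finite, yields $\mathbb E_{\mathbb P}[\mathbf 1_A\xi'(B)]=\mathbb E_{\mathbb P}[\mathbf 1_A\eta'(B)]$. Taking $A=A_0$ and $A=\Omega\setminus A_0$ shows that the Palm measures of $\xi'$ and $\eta'$ vanish. By Lemma 2.1, $\xi'=\eta'=0$ $\mathbb P$-a.e. Hence $T(s,\cdot)+p(s)\delta_s$ is Markovian, invariant and $\mathbb P$-a.e. $(\xi,\eta)$-balancing. $\square$

**5. Discussion of mass-stationarity.** The proof of Theorem 3.2 uses only one sequence of windows, and boundaries play no role in it. It therefore gives the following stronger statement.

COROLLARY 5.1. *Let $\mathbb Q$ be $\sigma$-finite with $\mathbb Q(\xi(G)=0)=0$. Suppose that (3.1) holds for the members of one increasing sequence of relatively compact Borel sets $C_n$ with union $G$. Then (3.1) holds for all relatively compact Borel sets. Moreover, $\mathbb Q=\mathbb P_\xi$, where*

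$$\mathbb P(A)=\lim_{n\to\infty}\mathbb E_{\mathbb Q}\int_{C_n}\mathbf 1_A(\theta_{-r})\,\frac{\mathbf 1\{\xi(C_n-r)>0\}}{\xi(C_n-r)}\,dr,\qquad A\in\mathcal F,$$

*with $0/0:=0$.*

REMARK 5.2. The value of $T_C(t,\cdot)$ on $\{\xi(C+t)=0\}$ never enters the proof. So the convention of [9], a fixed probability measure, and that of [12], the zero measure, define the same notion. Nor did we need to know in advance that $0$ lies in the support of $\xi$.

REMARK 5.3. The argument of Section 3 also gives the non-Abelian extension in [8]. Let $\lambda$ be a left Haar measure, and let $\theta$ be a left action with $\xi(\theta_s\omega,sB)=\xi(\omega,B)$. The resampling step is now $(\omega,r)\mapsto(\theta_s^{-1}\omega,rs)$, with $s$ drawn from $\xi$ on $r^{-1}C$. It leaves $\omega':=\theta_r\omega$ fixed. Let $M$ be the image of $\mathbb Q\otimes\lambda$ under $(\omega,r)\mapsto(\theta_r\omega,r)$, which is preserved by the joint shifts $(\omega,r)\mapsto(\theta_t\omega,tr)$. The refined Campbell theorem remains valid in this setting (see [1, 8]), and the rest of the proof is unchanged.

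## REFERENCES

[1] GENTNER, D. and LAST, G. (2011). Palm pairs and the general mass-transport principle. *Math. Z.* **267** 695–716.

[2] HAJI-MIRSADEGHI, M.-O. and KHEZELI, A. (2016). Stable transports between stationary random measures. *Electron. J. Probab.* **21**. arXiv:1504.02965.

[3] HOFFMAN, C., HOLROYD, A. E. and PERES, Y. (2006). A stable marriage of Poisson and Lebesgue. *Ann. Probab.* **34** 1241–1272.

[4] KALLENBERG, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York. (General reference for Haar measure and kernels.)

[5] KALLENBERG, O. (2007). Invariant measures and disintegrations with applications to Palm and related kernels. *Probab. Theory Related Fields* **139** 285–310.

[6] KALLENBERG, O. (2011). Invariant Palm and related disintegrations via skew factorization. *Probab. Theory Related Fields* **149** 279–301.

[7] KHEZELI, A. (2023). Unimodular random measured metric spaces and Palm theory on them. arXiv:2304.02863.

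[8] LAST, G. (2010). Modern random measures: Palm theory and related models. In *New Perspectives in Stochastic Geometry* (W. S. Kendall and I. Molchanov, eds.) 77–110. Oxford Univ. Press, Oxford.

[9] LAST, G. and THORISSON, H. (2009). Invariant transports of stationary random measures and mass-stationarity. *Ann. Probab.* **37** 790–813.

[10] LAST, G. and THORISSON, H. (2011). What is typical? *J. Appl. Probab.* **48A** 379–389.

[11] LAST, G. and THORISSON, H. (2015). Construction and characterization of stationary and mass-stationary random measures on $\mathbb R^d$. *Stochastic Process. Appl.* **125** 4473–4488.

[12] LAST, G., MÖRTERS, P. and THORISSON, H. (2014). Unbiased shifts of Brownian motion. *Ann. Probab.* **42** 431–463.

[13] MECKE, J. (1967). Stationäre zufällige Maße auf lokalkompakten Abelschen Gruppen. *Z. Wahrsch. Verw. Gebiete* **9** 36–58.

[14] THORISSON, H. (1996). Transforming random elements and shifting random fields. *Ann. Probab.* **24** 2057–2064.

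[15] THORISSON, H. (1999). Point-stationarity in $d$ dimensions and Palm theory. *Bernoulli* **5** 797–831.
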